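\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\z}{\mathbf z}
\newcommand{\y}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Scalar conservation laws with nonlinear rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study scalar conservation laws driven by a geometric rough path through transport noise and a source that is nonlinear in the unknown. In one space dimension, solutions with $BV$ data depend locally Lipschitz continuously on the rough path. In higher dimensions continuity can fail for every non-affine source $G(u)$, even for $BV$ data and for signals that are H\"older continuous of every order below one. Nevertheless, in every dimension and for each bounded initial condition, the solution map is continuous at almost every Brownian rough path. Wong--Zakai, support and large deviation theorems follow.
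\end{abstract}

\maketitle

\section{Introduction}

We consider stochastic scalar conservation laws of the form
\begin{equation}\label{eq:main}
\begin{split}
du+\Div f(t,x,u)\,dt&=F(t,x,u)\,dt+\sum_{k=1}^N\big(H_k(x)\cdot\nabla u+G_k(x,u)\big)\circ d\z^k_t,\\
u(0)&=u_0,
\end{split}
\end{equation}
on $[0,T]\times\R^d$, where $\z$ is a geometric $p$-rough path. For a $C^1$ path $z$ there is a unique entropy solution $u^z$, and the problem is to extend $z\mapsto u^z$ continuously in rough path metric. Friz and Gess \cite{FG} did so for $u_0\in L^1\cap L^\infty\cap BV$ and divergence-free $H$, when $G(x,u)=\nu u+g(x)$ is affine with constant $\nu$. We determine whether the restriction to affine $G$ can be removed. The answer depends on the dimension.

We work under the regularity and growth conditions of Hypothesis \ref{hyp}, which cover the setting of \cite[Section 4]{FG}. In one dimension the restriction is unnecessary.

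\begin{thm}\label{thm:1}
Let $d=1$ and $u_0\in L^\infty\cap BV$. For every geometric rough path $\z$ there is a function $u^\z$ such that $u^{z^n}\to u^\z$ in $C([0,T];L^1_\loc)$ whenever $z^n\in C^1$ and $z^n\to\z$ in rough path metric. The map $(\z,u_0)\mapsto u^\z$ is Lipschitz continuous on bounded sets, in the sense of Theorem \ref{thm:rate}.
\end{thm}

In higher dimensions it cannot be relaxed at all.

\begin{thm}\label{thm:2}
Let $d\ge2$ and let $G=G(u)$ be smooth and not affine. There are a smooth flux, a compactly supported $u_0\in L^\infty\cap BV$ and smooth paths $z^n$, convergent in $C^\vartheta$ for every $\vartheta<1$, such that $u^{z^n}$ does not converge in $L^1_\loc$. The same holds for $d=1$ with some $u_0\in L^\infty$.
\end{thm}

The paths at which convergence fails are, however, exceptional. Call $(\z,u_0)$ \emph{robust} if the solutions converge along all smooth approximations of $\z$ and all bounded approximations of $u_0$ (Definition \ref{def:robust}).

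\begin{thm}\label{thm:3}
Let $d\geq1$ and $u_0\in L^\infty(\R^d)$.
\begin{enumerate}
\item[(i)] If $G$ is affine in $u$, then $(\z,u_0)$ is robust for every $\z$.
\item[(ii)] For general $G$, the paths $\z$ for which $(\z,u_0)$ is robust form a dense $G_\delta$ set, which contains all absolutely continuous paths.
\item[(iii)] For general $G$ and $p\in(2,3)$, this set contains almost every Stratonovich Brownian rough path.
\end{enumerate}
\end{thm}

Part (i) contains the convergence and continuity statements of \cite{FG}, without the conditions $u_0\in L^1\cap BV$ and $\dv H=0$. It also allows $\nu=\nu(x)$ when $\partial_uf$ is bounded. Parts (ii) and (iii) suffice to carry the usual probabilistic consequences of a rough path theory over to nonlinear noise (Corollary \ref{cor}).

Removing nonlinear noise by its flow does not give another conservation law, because the change of unknown alters the shock speeds. We apply the flow to the kinetic formulation instead. The only trace of the nonlinearity is then a term $\Gamma m$, where $m$ is the entropy defect measure and $\Gamma$ is merely continuous in time. The transformed equation has maximal and minimal solutions. These depend causally on the path, and for Brownian motion It\^o's formula shows that they agree. In one dimension, the error that $\Gamma$ causes in the $L^1$ estimate is a Wronskian, which we control with the area functional of Bianchini and Bressan \cite{BB}. The counterexample consists of a shock whose displacement is amplified as it crosses an oscillating state. For $d\ge2$ the oscillations can be confined to thin tubes of finite total variation.

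Pathwise theories for rough \emph{fluxes} were developed in \cite{LPS13,LPS14,GS,DGHT}; see \cite{LPW} for a recent extension to kinetic equations. Nonlinear \emph{sources} have been treated by It\^o calculus \cite{FN,DV}, also in combination with a rough flux \cite{H}. That approach gives $L^1$ stability in expectation, and large deviations for it are proved in \cite{DWZZ}. Lions, Perthame and Souganidis \cite[Section 6]{LPS13} show that their method breaks down for nonlinear sources and argue against a pathwise approach; see also \cite{GS,S}. We know of no earlier proof or disproof of rough path continuity in this case. Besides \cite{FG,BB}, we use the idea of following kinetic characteristics from \cite{LPS13,GS}, and generalized kinetic solutions as in \cite{P,DV}.

Two questions for $d\ge2$ remain open. We do not know whether Theorem \ref{thm:3}(iii) holds for fractional Brownian motion. Moreover, the flux in Theorem \ref{thm:2} is constant on an interval, so genuinely nonlinear fluxes might behave better.

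\subsection{Notation}
For rough paths we follow \cite{FV}. We write $\Omega_p$ for the Polish space of geometric $p$-rough paths over $\R^N$ on $[0,T]$, $\rho_p$ for its inhomogeneous metric, and $\|\z\|_{p;[s,t]}$ for the homogeneous $p$-variation norm, with $\|\z\|_p=\|\z\|_{p;[0,T]}$. Absolutely continuous paths are identified with their lifts. Functions in $\Lip^\gamma$ are bounded, together with their derivatives. We set $\Sigma_U=\R^d\times[-U,U]$, and $\langle\cdot,\cdot\rangle$ denotes integration in $(x,\xi)\in\R^{d+1}$.

\section{Definitions and hypotheses}

$\Div$ denotes the total divergence, and $\dv_xf$ the divergence at fixed $u$. We put $a=\partial_uf$ and $b=F-\dv_xf$.

\begin{hyp}\label{hyp}
Let $\gamma>p\ge1$.
\begin{enumerate}
\item[(H1)] $f$ is $C^2$ and $F$ is $C^1$ in $(x,u)$, and these derivatives are jointly continuous. The functions $a,b$ and their first derivatives in $(x,u)$ are bounded on every $[0,T]\times\Sigma_U$, and $|b|\le C(1+|u|)$.
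\item[(H2)] $H\in\Lip^{\gamma+2}$. Either $G\in\Lip^{\gamma+2}(\R^{d+1})$, or $G=\nu(x)u+g(x)$ with $\nu,g\in\Lip^{\gamma+2}$.
\item[(H3)] One of the following holds: $\nabla_xG=0$; or $\nabla_xG$ is bounded and $|a|\le C(1+|u|)$; or $a$ is bounded.
\end{enumerate}
\end{hyp}

Condition (H3) serves only to obtain the uniform bound of Lemma \ref{lem:sup}. The two cases treated in \cite{FG}, namely $g=0$ and bounded $f''$, fall under its first two alternatives.

For $z\in C^1$ and $u_0\in L^\infty$, equation \eqref{eq:main} has a unique bounded entropy solution $u\in C([0,T];L^1_\loc)$, and entropy solutions obey the comparison principle \cite{K70}. The entropy inequalities, differentiated with respect to the Kru\v zkov constant, give the kinetic formulation \cite{P}: the function $\chi=\one_{\xi<u}$ satisfies
\begin{equation}\label{eq:kin}
\partial_t\chi+(a-H\dot z)\cdot\nabla_x\chi+(b+G\dot z)\partial_\xi\chi=\partial_\xi m,
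\end{equation}
where $m\ge0$ is a Radon measure supported in $|\xi|\le\|u\|_\infty$.

\begin{defn}\label{def:robust}
A pair $(\z,u_0)\in\Omega_p\times L^\infty$ is \emph{robust} if there is a bounded $u^\z\in C([0,T];L^1_\loc)$ with the following property. If $z^n\in C^1$, $z^n\to\z$ in $\Omega_p$, $u_0^n\to u_0$ in $L^1_\loc$ and $\sup_n\|u_0^n\|_\infty<\infty$, then the entropy solutions with data $(z^n,u_0^n)$ converge to $u^\z$ in $C([0,T];L^1_\loc)$.
\end{defn}

By a diagonal argument, $(\z,u_0)\mapsto u^\z$ is continuous on the set of robust pairs with $u_0$ in a ball of $L^\infty$.

Let $\Phi_{s,t}(x,\xi)=(X_{s,t}(x),\Xi_{s,t}(x,\xi))$ be the flow of
\[
dX=-H(X)\circ d\z,\qquad d\Xi=G(X,\Xi)\circ d\z,
\]
and let $\Phi_t=\Phi_{0,t}$. We recall the standard estimates for rough flows; see \cite[Chapters 10, 11]{FV} and \cite[Lemma 13]{CDFO}.

\begin{lem}\label{lem:flow}
The $\Phi_{s,t}$ are $C^3$ diffeomorphisms. For $R,U>0$ there is $K$ such that, on $\Sigma_U$ and for $\|\y\|_p,\|\z\|_p\le R$,
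\begin{gather*}
\|\Phi_{s,t}^{\pm1}-\mathrm{id}\|_{C^3_b}\le K,\qquad
\|\Phi_{s,t}-\mathrm{id}\|_{C^2_b}\le K\|\z\|_{p;[s,t]},\\
\|(\Phi^\y_{s,t})^{\pm1}-(\Phi^\z_{s,t})^{\pm1}\|_{C^2_b}\le K\rho_p(\y,\z).
\end{gather*}
If $G\in\Lip^{\gamma+2}$, these bounds hold on $\R^{d+1}$.
\end{lem}

In the affine case the cited results are applied to $(X,\mu,\varrho)$, where $d\mu=\nu(X)\circ d\z$ and $d\varrho=e^{-\mu}g(X)\circ d\z$. Here $\mu$ is bounded in terms of $R$, and $\Xi=e^\mu(\xi+\varrho)$.

\section{Transformation for smooth noise}

For $\z\in\Omega_p$ we define
\[
V=(A,B)=(D\Phi_t)^{-1}(a,b)(t,\Phi_t),\qquad J=\partial_\xi\Xi_t>0,\qquad\Gamma=\partial_\xi J/J .
\]
Explicitly,
\begin{equation}\label{eq:AB}
A=(DX_t)^{-1}a(t,\Phi_t),\qquad B=J^{-1}\big(b(t,\Phi_t)-\nabla_x\Xi_t\cdot A\big).
\end{equation}
By Lemma \ref{lem:flow}, $V$ and $\Gamma$ are bounded in $C^1_b(\Sigma_U)$, uniformly in time and on bounded sets of paths. If $G$ is affine, then $\Gamma=0$. Outside $[0,T]$ we extend $V$ by zero and $\Gamma$ constantly in time. We set $\cL=\partial_t+V\cdot\nabla_{x,\xi}$.

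Now let $z\in C^1$, and define $v$ by
\begin{equation}\label{eq:v}
u(t,X_t(x))=\Xi_t(x,v(t,x)).
\end{equation}
Composition with $\Phi_t$ turns $\one_{\xi<u}$ into $\one_{\xi<v}$ and the left side of \eqref{eq:kin} into $\cL\one_{\xi<v}$. It turns the right side into $J^{-1}\partial_\xi(m\circ\Phi)$. Renaming the measure $J^{-1}(m\circ\Phi)$ as $m$, we find that $\chi=\one_{\xi<v}$ satisfies
\begin{equation}\label{eq:robust}
\cL\chi=(\partial_\xi+\Gamma)m,\qquad m\ge0 .
\end{equation}
This equation makes sense for every $\z\in\Omega_p$.

\begin{defn}
Let $\chi:\R\times\R^d\times\R\to[0,1]$ be measurable and non-increasing in $\xi$. Suppose that $\chi=1$ for $\xi<-U$, $\chi=0$ for $\xi>U$, and $\chi=\one_{\xi<u_0}$ for $t<0$. We call $\chi$ a \emph{subsolution} of \eqref{eq:robust}, with datum $u_0$ and bound $U$, if
\[
\cL\chi=(\partial_\xi+\Gamma)m-n
\]
in distributions, for Radon measures $m,n\geq0$ supported in $[0,T]\times\Sigma_U$. For a \emph{supersolution} $-n$ is replaced by $+n$, and for a \emph{solution} $n=0$.
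\end{defn}

Thus $\one_{\xi<v}$, extended constantly in time, is a solution. Test a subsolution with $e^{\lambda\xi}\phi(x-x_0)$, or a supersolution with $e^{-\lambda\xi}\phi(x-x_0)$, where $\phi\geq0$ is a cut-off and $\lambda=1+\sup_{\Sigma_U}|\Gamma|$. This gives
\begin{equation}\label{eq:mass}
\sup_{x_0}\,(m+n)\big(\{|x-x_0|\le1\}\big)\le K,
\end{equation}
where $K$ depends only on $U$ and the bounds for $V,\Gamma$. We obtain the following \emph{compactness property}. Let $\z^n\to\z$, and let $u_0^n\to u_0$ in $L^1_\loc$. Then corresponding subsolutions with a common bound have weak-$*$ limit points, and these are subsolutions for $(\z,u_0)$. The same holds for supersolutions and for solutions. Indeed, $V^n$, $\dv V^n$ and $\Gamma^n$ converge locally uniformly on $[0,T]\times\R^{d+1}$.

The next lemma, proved in Appendix \ref{app:A}, requires no time regularity of $V$ and only continuity of $\Gamma$.

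\begin{lem}\label{lem:prod}
Let $\chi^1,\chi^2$ have bound $U$.
\begin{enumerate}
\item[(i)] If both are subsolutions with datum $u_0$, then so is $\chi^1+\chi^2-\chi^1\chi^2$. If both are supersolutions with datum $u_0$, then so is $\chi^1\chi^2$.
\item[(ii)] If $\chi^1$ is a subsolution and $\chi^2$ a supersolution, then $D=\chi^1(1-\chi^2)$ satisfies $\cL D\le(\partial_\xi+\Gamma)M$ for a signed measure with $|M|\le m^1+m^2$.
\end{enumerate}
\end{lem}

In (ii), the map $t\mapsto\langle D_t,\varphi\rangle$ has bounded variation for every $\varphi\in C_c^1$. We always take the weak-$*$ left-continuous version of $D$. Then, for $s<t$ and $\varphi\ge0$,
\begin{equation}\label{eq:D}
\langle D_t-D_s,\varphi\rangle\le\int_s^t\langle D_r,\dv(\varphi V_r)\rangle\,dr+\int_{[s,t)\times\Sigma_U}(\Gamma\varphi-\partial_\xi\varphi)\,dM .
\end{equation}
By \eqref{eq:mass}, test functions that decay exponentially in $x$, together with their gradient, are also admissible.

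\begin{prop}\label{prop:comp}
Suppose that $z\in C^1$, or that $G$ is affine. Let $\chi^1$ be a subsolution and $\chi^2$ a supersolution, with data $u_0^1\le u_0^2$. Then $\chi^1(1-\chi^2)=0$ for $t<T$. The conclusion on $\{|x-x_0|<r\}$ uses the equation and the data only on $\{|x-x_0|<r+1+T\sup_{\Sigma_U}|A|\}$.
\end{prop}

\begin{proof}
Let $\phi(t,x)\ge0$ be a cut-off with $\partial_t\phi+|\nabla\phi|\sup_{\Sigma_U}|A|\le0$. If $z\in C^1$, then $\partial_tJ$ is bounded and we take $\varphi=J\phi$. If $G$ is affine, we take $\varphi=\phi$. In both cases $\Gamma\varphi=\partial_\xi\varphi$ and $\partial_t\varphi+\dv(\varphi V)\le C\varphi$. Since $D_0=0$, Lemma \ref{lem:prod}(ii) and Gronwall's lemma give $\langle D_t,\varphi_t\rangle=0$. The proof of Lemma \ref{lem:prod} is local, which gives the last statement.
\end{proof}

\begin{lem}\label{lem:sup}
For $z\in C^1$ with $\|z\|_p\le R$ and $\|u_0\|_\infty\le R$, the functions $u$ and $v$ are bounded by a constant depending only on $R$ and the coefficients.
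\end{lem}

\begin{proof}
We have $J^{\pm1}\le K$ and $|\Xi|\le K(1+|\xi|)$. In the three cases of (H3), $|\nabla_x\Xi|$ is at most $0$, $K$ and $K(1+|\xi|)$, respectively. Hence \eqref{eq:AB} gives $|B|\le K(1+|\xi|)$. With $k(t)=(1+R)e^{Kt}-1$, the function $\one_{\xi<k(t)}$ is a supersolution and $\one_{\xi<-k(t)}$ is a subsolution. Proposition \ref{prop:comp} yields $|v|\le k(T)$, and \eqref{eq:v} then bounds $u$.
\end{proof}

On a bounded set of paths and data we may therefore multiply $b$ and $G$ by a cut-off in $u$ without changing the solutions. We then have, for some $U\in\mathbb N$,
\begin{equation}\label{eq:trunc}
G\in\Lip^{\gamma+2},\qquad b=G=0\ \text{ for }|u|\ge U,\qquad\|u_0\|_\infty\le U .
\end{equation}
Under \eqref{eq:trunc}, $\Phi_t$ preserves $\Sigma_U$ and $B=0$ for $|\xi|\ge U$. Thus $\one_{\xi<\pm U}$ solve \eqref{eq:robust}, and $|u|,|v|\le U$.

\section{Rough driving signals}

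We first reduce robustness to uniqueness for \eqref{eq:robust}.

\begin{prop}\label{prop:crit}
Fix $(\z,u_0)$ and $U$. Suppose that $\chi^1(1-\chi^2)=0$ for $t<T$ whenever $\chi^1,\chi^2$ are solutions with datum $u_0$ and bound $U$. Let $(z^n,u_0^n)$ be as in Definition \ref{def:robust}, and suppose that the transformed solutions satisfy $|v^n|\le U$. Then $u^n$ converges in $C([0,T];L^1_\loc)$.
\end{prop}

\begin{proof}
Let $\chi^n=\one_{\xi<v^n}$ and $t_n\to t$. Along a subsequence, $\chi^n$ converges weak-$*$ to a solution $\chi$, and $\chi^n(t_n)$ converges weak-$*$ to some $\chi_*$. Let $\hat\chi$ equal $\chi$ before time $t$ and $\chi_*$ after it. Then $\hat\chi$ is the limit of $\chi^n(\cdot\wedge t_n)$. By \eqref{eq:mass}, it solves \eqref{eq:robust} with $V$ replaced by $V\one_{[0,t]}$.

Take two such limits $\hat\chi^1,\hat\chi^2$, possibly along different subsequences and different sequences $t_n\to t$. By assumption, $D=\hat\chi^1(1-\hat\chi^2)$ vanishes before time $t$. Apply \eqref{eq:D} on $[t,t+\ve)$ with $\varphi=J_t\phi(x)$ and let $\ve\to0$. Since $\Gamma_t\varphi=\partial_\xi\varphi$, a possible atom of $M$ at time $t$ does not contribute. We obtain $\chi^1_*(1-\chi^2_*)=0$.

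Hence all limit points coincide with a single function $\one_{\xi<v(t)}$. Indicator functions that converge weakly to an indicator function converge strongly, so $v^n(t_n)\to v(t)$ in $L^1_\loc$. As $t_n\to t$ was arbitrary, $v$ is continuous and $v^n\to v$ uniformly in time. By \eqref{eq:v} and Lemma \ref{lem:flow}, the same holds for $u^n$.
\end{proof}

\begin{prop}\label{prop:ext}
Assume \eqref{eq:trunc}. For every $\z\in\Omega_p$ there are a largest subsolution $\chi^+$ and a smallest supersolution $\chi^-$ with datum $u_0$ and bound $U$. They are Borel functions of $\z$, and their restrictions to times before $t$ depend only on $\z|_{[0,t]}$.
\end{prop}

\begin{proof}
Let $\mathcal S(\z)$ be the set of these subsolutions. Any element of $\mathcal S(\z)$ may be replaced by $\one_{\xi<-U}$ after a time $t\in[0,T]$, because the downward jump can be absorbed into $n$. The same construction with $t=0$ shows that $\mathcal S(\z)$ is not empty. It is weak-$*$ compact.

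Let $\chi^+$ maximize $\int\chi w$ over $\mathcal S(\z)$, for a fixed integrable $w>0$. If $\chi\in\mathcal S(\z)$, then $\chi^++\chi(1-\chi^+)\in\mathcal S(\z)$ by Lemma \ref{lem:prod}(i). Hence $\chi(1-\chi^+)=0$, and so $\chi\le\chi^+$.

For every integrable $w\ge0$ we thus have $\int\chi^+w=\max_{\mathcal S(\z)}\int\chi w$. By the compactness property, this is upper semicontinuous in $\z$. If $w$ vanishes after time $t$, the replacement above shows that the maximum depends only on $\z|_{[0,t]}$. The argument for $\chi^-$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Two approximating sequences can be interlaced, so it suffices to prove convergence along each one. Part (i) follows from Lemma \ref{lem:sup} and Propositions \ref{prop:comp} and \ref{prop:crit}.

For (ii) and (iii) we may assume \eqref{eq:trunc}, since only countably many truncations are needed. Let $D=\chi^+(1-\chi^-)$. Any two solutions satisfy $\chi^1(1-\chi^2)\le D$. By Proposition \ref{prop:crit}, it is enough to show that $D=0$ for $t<T$.

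\textbf{Step 1:} A pathwise inequality.

Let $\phi(x)=\exp(-\sqrt{1+|x|^2})$, and set
\[
W_t=\phi(X_t)\det D\Phi_t=\phi(X_t)\,J_t\det DX_t,\qquad Q_t=\langle D_t,W_t\rangle .
\]
Then $\partial_\xi W_t=\Gamma_tW_t$. Since $\Phi_t$ preserves $\Sigma_U$, the integral $\int_{\Sigma_U}W_t=\int_{\Sigma_U}\phi$ is independent of $t$ and $\z$. The change of variables formula for the divergence gives, on $\Sigma_U$,
\[
\dv(W_tV_t)=\det D\Phi_t\,\big[\dv\big(\phi\,(a,b)\big)\big]\circ\Phi_t\le CW_t .
\]
In this proof, $C$ never depends on $\z$.

Let $\pi=(t_j)$ be a partition of $[0,t]$. Apply \eqref{eq:D} on $[t_j,t_{j+1})$ with the weight at the \emph{right} endpoint, $\varphi=W_{t_{j+1}}$. The measure term is
\[
\int_{[t_j,t_{j+1})\times\Sigma_U}(\Gamma_s-\Gamma_{t_{j+1}})W_{t_{j+1}}\,dM .
\]
By Lemma \ref{lem:flow}, $\Gamma$ is uniformly continuous in time, and $W/\phi$ is continuous in time with values in $C^1_b(\Sigma_U)$. We sum over $j$ and use \eqref{eq:mass} and $Q_0=0$. This gives
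\begin{equation}\label{eq:Q}
Q_t\le C\int_0^tQ_s\,ds+I_\pi+e_\pi,\qquad I_\pi=\sum_j\langle D_{t_j},W_{t_{j+1}}-W_{t_j}\rangle ,
\end{equation}
where, for each fixed $\z$, $e_\pi\to0$ as the mesh tends to zero.

By Liouville's formula,
\[
dW=W\sum_k\sigma_k(\Phi)\circ d\z^k,\qquad\sigma_k=\phi^{-1}\dv\big(\phi\,(-H_k,G_k)\big)\in C_b^2 .
\]
Let $\pi(s)$ be the last partition point not exceeding $s$. By left-continuity, $\langle D_{\pi(s)},W_s\rangle\to Q_s$ boundedly as the mesh tends to zero.

\textbf{Step 2:} Proof of (ii).

If $z$ is absolutely continuous, then $I_\pi\le C\int_0^t\langle D_{\pi(s)},W_s\rangle|\dot z_s|\,ds$. Thus $Q_t\le C\int_0^t(1+|\dot z_s|)Q_s\,ds$, and $Q=0$.

For $R\in\mathbb N$ with $R\geq\|u_0\|_\infty$, consider the solution map on $C^1$ paths and data bounded by $R$. Its oscillation at $(\z,u_0)$ is upper semicontinuous in $\z$. Robustness means that these countably many oscillations vanish. The robust paths therefore form a $G_\delta$ set, which is dense because it contains the smooth paths.

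\textbf{Step 3:} Proof of (iii).

Let $\z$ be the Stratonovich lift of a Brownian motion $\beta$. Then $\Phi$ is the Stratonovich flow \cite[Chapter 17]{FV}, and in It\^o form
\[
dW=W\big(\sigma(\Phi)\cdot d\beta+c(\Phi)\,dt\big),\qquad|\sigma|+|c|\le C .
\]
By Proposition \ref{prop:ext} and left-continuity, $D$ is adapted. Hence
\[
I_\pi=\int_0^t\langle D_{\pi(s)},W_s\sigma(\Phi_s)\rangle\cdot d\beta_s+\int_0^t\langle D_{\pi(s)},W_sc(\Phi_s)\rangle\,ds .
\]
Both integrands are bounded by a deterministic constant. It follows that $I_\pi$ is bounded in $L^2(\mathbb P)$, and that $\limsup\E I_\pi\le C\int_0^t\E Q_s\,ds$.

By \eqref{eq:Q}, the positive part of $Q_t-C\int_0^tQ_s\,ds-I_\pi$ tends to zero almost surely. It is bounded in $L^2(\mathbb P)$, so it also tends to zero in mean. We conclude that $\E Q_t\le C\int_0^t\E Q_s\,ds$. Thus $D=0$ almost surely.
\end{proof}

\begin{cor}\label{cor}
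Let $u_0\in L^\infty(\R^d)$, let $\beta$ be a Brownian motion, and regard $u^\beta$ as a random element of $C([0,T];L^1_\loc)$.
\begin{enumerate}
\item[(i)] The solutions driven by the dyadic piecewise linear approximations of $\beta$ converge to $u^\beta$ almost surely.
\item[(ii)] The support of the law of $u^\beta$ is the closure of $\{u^z:z\in C^1\}$.
\item[(iii)] As $\ve\to0$, $u^{\ve\beta}$ satisfies a large deviation principle with speed $\ve^{-2}$ and good rate function $\inf\{\frac12\int_0^T|\dot h|^2:u^h=u\}$.
\end{enumerate}
\end{cor}

\begin{proof}
The map $\z\mapsto u^\z$ is continuous on the Borel set of robust paths. This set contains the Cameron--Martin space. It also carries the law of each $\ve\beta$, by Theorem \ref{thm:3} applied to $(\ve H,\ve G)$. The approximation, support and large deviation theorems for the Brownian rough path \cite[Chapter 13]{FV} therefore restrict to this set. The claims follow by continuity and the contraction principle.
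\end{proof}

\section{Rate of convergence in one dimension}

Theorem \ref{thm:1} is a consequence of the following estimate.

\begin{thm}\label{thm:rate}
Let $d=1$ and $R,r>0$. There is $r'$ such that for every $R'>0$ there is $K$ with the following property. Suppose that, for $i=0,1$,
\[
\|\z^i\|_p\le R,\qquad\|u_0^i\|_\infty\le R,\qquad\TV(u_0^i;(-r',r'))\le R' .
\]
Then the corresponding solutions $u^i$ are well defined on $(-r,r)$ as limits along smooth approximations of $\z^i$. They satisfy $\TV(u^i(t);(-r,r))\le K$ and
\[
\sup_{t\in[0,T]}\|u^0(t)-u^1(t)\|_{L^1(-r,r)}\le K\big(\|u_0^0-u_0^1\|_{L^1(-r',r')}+\rho_p(\z^0,\z^1)\big).
\]
\end{thm}

\begin{proof}
It suffices to prove the estimates for $C^1$ paths. They then show that solutions along smooth approximations form a Cauchy sequence, and they pass to the limit.

\textbf{Step 1:} Localization.

We may assume \eqref{eq:trunc}. By Lemma \ref{lem:flow}, $|X_t(x)-x|$ and $\sup_{\Sigma_U}|A|$ are bounded in terms of $R$ and $U$. The local statement in Proposition \ref{prop:comp} therefore provides $r'$, independent of $R'$, for which we may multiply $b$, $G$ and $u_0^i$ by a cut-off supported in $(-r',r')$ without changing the solutions on $(-r,r)$. Comparison with the zero solution far from the origin shows that the new solutions are supported in a fixed compact interval.

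For any $s$ we may perform the transformation \eqref{eq:v} with $\Phi_{s,t}$ in place of $\Phi_t$. The resulting coefficients $A^i,B^i,\Gamma^i$ are bounded in $C^1_b(\Sigma_{U+2})$, and the $B^i$ are supported in a fixed compact set. By Lemma \ref{lem:flow},
\begin{equation}\label{eq:coef}
\|\Gamma^i_t\|_\infty\le K\|z^i\|_{p;[s,t]},\qquad
\|(A^0,B^0,\Gamma^0)-(A^1,B^1,\Gamma^1)\|_\infty\le K\rho_p(z^0,z^1).
\end{equation}
By Proposition \ref{prop:comp}, the transformed equations have unique solutions, so Proposition \ref{prop:visc} of Appendix \ref{app:B} applies. Its first part with $s=0$, together with \eqref{eq:v}, gives $\sup_t\TV(u^i(t))\le K$.

\textbf{Step 2:} Stability on short intervals.

By Step 1, the constants in Proposition \ref{prop:visc} can be chosen independently of the starting time $s$. By \eqref{eq:coef}, there is $\eta>0$ such that the smallness condition in that proposition holds on $[s,t]$ whenever
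\begin{equation}\label{eq:small}
\|z^0\|^p_{p;[s,t]}+\|z^1\|^p_{p;[s,t]}\le\eta .
\end{equation}
For such $s,t$ we obtain
\[
\|v^0(t)-v^1(t)\|_{L^1}\le K\big(\|u^0(s)-u^1(s)\|_{L^1}+\rho_p(z^0,z^1)\big).
\]
For increasing bi-Lipschitz maps $\psi_0,\psi_1$ one has $\|v\circ\psi_0-v\circ\psi_1\|_{L^1}\le K\TV(v)\|\psi_0-\psi_1\|_\infty$. Hence, by \eqref{eq:v} and Lemma \ref{lem:flow}, the same bound holds for $\|u^0(t)-u^1(t)\|_{L^1}$.

The left side of \eqref{eq:small} is continuous and superadditive. Thus $[0,T]$ splits into at most $1+2R^p/\eta$ intervals that satisfy \eqref{eq:small}. Iterating the estimate over these intervals completes the proof.
\end{proof}

\section{Failure of convergence}

We prove Theorem \ref{thm:2} for the equation
\begin{equation}\label{eq:ex}
\partial_tu+\partial_1f(u)+\alpha(t)\partial_2f(u)=G(u)\dot z,
\end{equation}
with $f$ and $\alpha$ smooth and $z$ scalar. All solutions below take values in a fixed compact interval, outside which $G$ may be modified to satisfy (H2).

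\begin{rem}
Our $\alpha$ will satisfy $\alpha(0)=0$. The function $w(t,x)=u(t,x_1,x_2+\alpha(t)x_1)$ then has the same datum as $u$, and it solves
\[
\partial_tw+\partial_1f(w)=x_1\partial_2w\,\dot\alpha+G(w)\dot z .
\]
The factor $x_1$ may be cut off where $w$ is constant in space. Thus the example can also be written with an autonomous flux and divergence-free transport noise. This is the setting of \cite[Section 4]{FG}, with only the affine source replaced by $G$.
\end{rem}

\subsection{A shock in a frozen medium}

Let $\phi_r$ be the flow of $G$. On some interval $G''\ne0$. In this interval choose $c<c+\kappa<\bar u$ with $G(\bar u)\ne0$. Choose a smooth convex $f$ that vanishes on a neighbourhood of $(-\infty,c+\kappa]$ and has $f(\bar u)=\bar u-c$. The slope $M=f'(\bar u)>1$ can be taken as large as we wish. For small $r$ and $c'\in\{c-\kappa,c,c+\kappa\}$, set
\[
\sigma_{c'}(r)=\frac{f(\phi_r(\bar u))}{\phi_r(\bar u)-\phi_r(c')},\qquad P(r)=\frac{\sigma_{c+\kappa}(r)}{\sigma_c(r)} .
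\]
Then $\sigma_c(0)=1$, and $\sigma_c'(0)\neq0$ if $M$ is large. Moreover,
\[
(\log P)'(0)=\frac{G(\bar u)-G(c)}{\bar u-c}-\frac{G(\bar u)-G(c+\kappa)}{\bar u-c-\kappa}\ne0 .
\]
This is the point at which the nonlinearity of $G$ enters.

A \emph{medium} is a step function $\mu$ with values in $\{c-\kappa,c,c+\kappa\}$. For a small $C^1$ path with $z(0)=0$, define the \emph{front solution}
\[
u(t,x)=\begin{cases}\phi_{z(t)}(\bar u),&x<Y(t),\\ \phi_{z(t)}(\mu(x)),&x>Y(t),\end{cases}
\qquad\dot Y=\sigma_{\mu(Y)}(z(t)).
\]
It is an entropy solution of $\partial_tu+\partial_xf(u)=G(u)\dot z$. Indeed, the jumps of $\mu$ lie in the range where $f=0$, and the jump at $Y$ is a downward shock for a convex flux. For $z=0$, the front needs time $e\,(1\mp\kappa/(\bar u-c))$ to cross a block of length $e$ on which $\mu=c\pm\kappa$.

\begin{lem}\label{lem:cell}
There are $L>6$ and a medium $\mu$, equal to $c$ outside $[5,L-1]$ and with three jumps, such that the following holds. For each small $\delta>0$ there is $\zeta_\delta\in C_c^\infty(0,L)$ with $\|\zeta_\delta\|_{C^1}\le C\delta$ for which a front with $Y(0)=\theta\in[0,1]$ satisfies:
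\begin{enumerate}
\item[(i)] $Y(L)=L+(1+\delta)\theta$ in the medium $\mu$ with $z=\zeta_\delta$;
\item[(ii)] $Y(L)=L+\theta$ in the medium $\mu$ with $z=0$, and in the constant medium $c$ with $z=\zeta_\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda=4P(0)$ and $L=2\Lambda+6$. Put $\mu=c+\kappa$ on $[5,5+\Lambda)$ and $\mu=c-\kappa$ on $[5+\Lambda,5+2\Lambda)$. For $z=0$, crossing both blocks takes time $2\Lambda$.

We construct $z$ as a function of the new time $s$ given by $ds=\sigma_c(z)\,dt$. In this time the front has speed $1$ in the medium $c$, and speed $P(z)$ in the medium $c+\kappa$. Take $\psi\in C_c^\infty(3,6)$ with $\psi=1$ on $[4,5]$ and $\int_5^6\psi=0$. On $[3,6]$, define the small function $z$ by
\[
P(z(s))=P(0)(1+\delta\psi(s)).
\]
Since $\sigma_c'(0)\ne0$, we can add a bump of size $O(\delta)$, supported in $(1,2)$, such that $\int(1/\sigma_c(z(s))-1)\,ds=0$. Then $t=s$ for $s\ge6$. Let $\zeta_\delta$ be this path in the time $t$. Claim (ii) follows.

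In case (i), the front enters the first block at $s=5-\theta$. At $s=6$ it is at
\[
5+P(0)\big(1+(1+\delta)\theta\big)<5+\Lambda .
\]
This is the position at time $6$ of a front with $z=0$ and $Y(0)=(1+\delta)\theta$. From then on $z=0$, which proves (i).
\end{proof}

The equation is invariant under $(t,x)\mapsto(\ell t,\ell x)$. We call the rescaled pair $(\mu,\zeta_\delta)$ a \emph{cell} of scale $\ell$. It multiplies a lead $\theta\le\ell$ of the front by $1+\delta$.

\subsection{Proof of Theorem \ref{thm:2}}

We begin with $d=2$.

\textbf{Step 1:} The data.

Fix a large $k_0$. For $k\ge k_0$ set
\begin{gather*}
t_k=2^{-k},\quad N_k=2^{k^2},\quad\ell_k=\frac{t_k}{2LN_k},\quad\delta_k=\frac{k^3}{N_k},\quad w_k=2^{-k^3},\\
\Delta_k=\frac{4w_k}{\ell_{k+1}},\qquad\tau_k=\frac{w_{k+1}}{4M\Delta_k},\qquad\alpha_k=\sum_{j\ge k}\Delta_j .
\end{gather*}
Stage $k$ is the time interval $[t_k,2t_k]$, and it is followed by stage $k-1$. On $[t_k,t_k+\tau_k]$, let $\alpha$ increase from $\alpha_{k+1}$ to $\alpha_k$ along a fixed smooth step profile. Let $\alpha=\alpha_k$ on the rest of the stage, and let $\alpha$ be constant after time $2t_{k_0}$. Since $\Delta_k=2^{-k^3+O(k^2)}$ and $\tau_k=2^{-O(k^2)}$, the function $\alpha$ is smooth on $[0,T]$, with $\alpha(0)=0$.

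Fill the interval $I_k=[\frac54t_k,\frac74t_k]$ with $N_k$ cells of scale $\ell_k$ and parameter $\delta_k$. This defines a medium $\mu_k$ for $x_1\in I_k$ and a path $z$ for $t\in I_k$. Set $z=0$ elsewhere. On $I_k$ we have $|z|\le C\delta_k$ and $|\dot z|\le Ck^32^k$. For every $\vartheta<1$, the $C^\vartheta$ norms of these pieces are therefore summable. Hence the smooth paths $z^n=z\one_{[t_n,T]}$ converge to $z$ in $C^\vartheta$.

Choose affine functions $y_k$ of slope $\alpha_k$, with $y_{k_0}(0)=0$, such that $y_k$ and $y_{k+1}$ agree at $t_k+\ell_{k+1}/2$. The $k$-th \emph{tube} is $\{|x_2-y_k(x_1)|<w_k/2\}$. Let $u_0=\bar u$ for $x_1<0$. Let $u_0=\mu_k(x_1)$ on the part of the $k$-th tube where $x_1\in I_k$, and let $u_0=c$ elsewhere. These pieces lie in a bounded set, and their total variation is at most
\[
C\sum_kN_k(\ell_k+w_k)<\infty .
\]
Thus $u_0\in L^\infty\cap BV_\loc$.

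\textbf{Step 2:} Two sequences of solutions.

While $\alpha=\alpha_k$, equation \eqref{eq:ex} is one-dimensional along the lines of slope $\alpha_k$. Front solutions on these lines combine to an entropy solution in the plane. While $\alpha$ varies we have $z=0$, and a planar front at $x_1=t$ in the medium $c$ is a solution for any $\alpha$.

Let $u^n$ be the solution driven by $z^n$. By Lemma \ref{lem:cell} with $\theta=0$, at all times outside $\bigcup_kI_k$ we have
\[
u^n=\bar u\ \text{ for }x_1<t,\qquad u^n=u_0\ \text{ for }x_1>t .
\]
Indeed, the function constructed in this way is an entropy solution for $t>0$, and it attains $u_0$ in $L^1_\loc$.

Next, add to $z^n$ a bump supported in $(\frac98t_n,\frac54t_n)$, with $\sigma_c\ge1$ along the bump and $\int(\sigma_c-1)\,dt=\ell_n$. Its $C^1$ norm can be taken to be $O(\ell_n/t_n^2)$, which tends to zero. Call the new path $\tilde z^n$ and its solution $\tilde u^n$. At time $\frac54t_n$, the planar front of $\tilde u^n$ leads that of $u^n$ by $\ell_n$. The two paths agree from then on, so $\tilde u^n\ge u^n$ at all later times.

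We claim that, for $k_0\le k\le n$,
\begin{equation}\label{eq:finger}
\tilde u^n(t)=\bar u\ \text{ on }\ \{t<x_1<t+\ell_k,\ |x_2-y_k(x_1)|<w_k/2\},\qquad t\in[\tfrac74t_k,2t_k].
\end{equation}
Since $\tilde u^n\le\bar u$ whenever the path vanishes, only the lower bound needs proof.

\textbf{Step 3:} Amplification.

Suppose that at time $\frac54t_k$ the solution $\tilde u^n$ lies above the front configuration that leads $u^n$ by $\theta_k$ in the $k$-th tube and agrees with $u^n$ outside it. Suppose also that $e^{-Ck^2}\ell_k\le\theta_k\le\ell_k$. By Lemma \ref{lem:cell} and comparison, each cell turns a lead $\theta$ into a lead of at least $\min\{(1+\delta_k)\theta,\ell_k\}$. We have $(1+\delta_k)^{N_k}\ge e^{k^3/2}$. For large $k_0$, the lead at the end of $I_k$ is thus at least $\ell_k$, and \eqref{eq:finger} follows. In particular, \eqref{eq:finger} holds for $k=n$.

\textbf{Step 4:} Passage to a wider tube.

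Assume \eqref{eq:finger} for $k+1$. Write $\ell=\ell_{k+1}$ and $w=w_{k+1}$, and use the coordinates
\[
\eta=x_1-t_k-\ell/2,\qquad y=x_2-y_{k+1}(x_1).
\]
At time $t_k$ we have $\tilde u^n=\bar u$ on $\{|\eta|<\ell/2,\ |y|<w/2\}$. During $[t_k,t_k+\tau_k]$, the propagation speeds in $\eta$ and $y$ are at most $M$ and $M\Delta_k$. Moreover,
\[
M\Delta_k\tau_k=w/4,\qquad M\tau_k=\ell w/(16w_k)\le\ell/16 .
\]
Hence, at time $t_k+\tau_k$, we still have $\tilde u^n=\bar u$ on the box $\{|\eta|<\ell/4,\ |y|<w/4\}$. This box lies ahead of the front of $u^n$.

The $k$-th tube consists of the lines $y=\Delta_k\eta+y'$ with $|y'|<w_k/2=\Delta_k\ell/8$. Each of these lines crosses the box in a segment of $\eta$-length
\[
e_k=\frac{w}{2\Delta_k}=\frac{\ell_{k+1}w_{k+1}}{8w_k}.
\]
So $\tilde u^n$ lies above the function obtained from $u^n$ by raising the value $c$ to $c+\kappa$ on these segments. On each line of the tube, this function is a front solution with one additional block. After crossing that block, and before time $\frac54t_k$, its front has gained the lead $\theta_k=e_k\kappa/(\bar u-c)$. This lead lies between $e^{-Ck^2}\ell_k$ and $\ell_k$. Step 3 now gives \eqref{eq:finger} for $k$.

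\textbf{Step 5:} Conclusion.

By \eqref{eq:finger} with $k=k_0$, there is a bounded set $E$ such that
\[
\|\tilde u^n(t)-u^n(t)\|_{L^1(E)}\ge(\bar u-c)\,\ell_{k_0}w_{k_0}
\]
for all $n\geq k_0$ and all $t\in[\frac74t_{k_0},2t_{k_0}]$. Both $z^n$ and $\tilde z^n$ converge to $z$ in every $C^\vartheta$ with $\vartheta<1$, and hence in $\Omega_p$ for every $p>1$. Interlacing the two sequences gives the required sequence of paths.

The speed of propagation is bounded uniformly in $n$, so we may set $u_0=0$ outside a large cube. For $d>2$, we extend the datum constantly in the remaining variables before cutting it off.

For $d=1$, take $u_0=\mu_k$ on $I_k$, with no tubes. Step 4 is then unnecessary, because stage $k$ inherits the lead $\ell_{k+1}\ge e^{-Ck}\ell_k$. \qed

\appendix

\section{A product rule for kinetic functions}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:prod}]
Mollify first in $(x,\xi)$, and then on a much smaller scale in $t$. Since $V$ is locally Lipschitz in $(x,\xi)$, the commutator with $V\cdot\nabla$ tends to zero in $L^1_\loc$ \cite[Lemma II.1]{DL}. Since $\Gamma$ is continuous, so does the commutator of the mollification with the product $\Gamma m$.

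We obtain smooth functions $\chi^i_j$ with values in $[0,1]$, non-increasing in $\xi$ and converging a.e.\ to $\chi^i$, such that
\[
\cL\chi^i_j=(\partial_\xi+\Gamma)m^i_j\mp n^i_j+r^i_j,\qquad r^i_j\to0\ \text{ in }L^1_\loc .
\]
Here $m_j^i,n_j^i\geq0$ are the mollified measures. We drop the index $j$, write $\bar\chi=1-\chi$, and omit terms that tend to zero in $L^1_\loc$. For two subsolutions,
\[
\cL(1-\bar\chi^1\bar\chi^2)\le(\partial_\xi+\Gamma)(\bar\chi^2m^1+\bar\chi^1m^2)-m^1\partial_\xi\bar\chi^2-m^2\partial_\xi\bar\chi^1 .
\]
For two supersolutions,
\[
\cL(\chi^1\chi^2)\ge(\partial_\xi+\Gamma)(\chi^2m^1+\chi^1m^2)-m^1\partial_\xi\chi^2-m^2\partial_\xi\chi^1 .
\]
For a subsolution $\chi^1$ and a supersolution $\chi^2$,
\[
\cL(\chi^1\bar\chi^2)\le(\partial_\xi+\Gamma)(\bar\chi^2m^1-\chi^1m^2)-m^1\partial_\xi\bar\chi^2+m^2\partial_\xi\chi^1 .
\]
In each line, the last two terms have the favourable sign, by monotonicity in $\xi$. The expression to which $\partial_\xi+\Gamma$ is applied is bounded in absolute value by $m^1_j+m^2_j$. It therefore converges weakly along a subsequence, and its limit is nonnegative in the first two cases. The remaining defect is a distribution of one sign, hence a measure, and it is supported in $[0,T]\times\Sigma_U$. Finally, the datum in (i) is preserved because $\one_{\xi<u_0}$ takes only the values $0$ and $1$.
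\end{proof}

\section{Stability of the transformed equation in one dimension}\label{app:B}

\begin{prop}\label{prop:visc}
Let $d=1$ and $I=[s_0,s_1]\subset[0,T]$. For $i=0,1$, let $A^i,B^i,\Gamma^i$ and their first derivatives in $(x,\xi)$ be continuous and bounded by $K_0$ on $I\times\Sigma_{U+2}$. Let $B^i$ vanish outside $[-K_0,K_0]\times[-U,U]$. Let $v_0^i$ be supported in $[-K_0,K_0]$, with $|v_0^i|\le U$ and $\TV(v_0^i)\le K_0$.

Suppose that, on $I$, equation \eqref{eq:robust} with these coefficients and datum $v_0^i$ has only one solution with bound $U$, and that this solution is $\one_{\xi<v^i}$ with $v^i\in C(I;L^1_\loc)$. Then there are $K_1,K$, depending only on $K_0,U,T$, such that for $t\in I$:
\begin{enumerate}
\item[(i)] $\TV(v^i(t))\le K_1$;
\item[(ii)] if $\delta:=\max_i\|\Gamma^i\|_\infty\le1/K_1$, then
\[
\|v^0(t)-v^1(t)\|_{L^1}\le K\big(\|v_0^0-v_0^1\|_{L^1}+E\big),
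\]
where $E=\|(A^0,B^0,\Gamma^0)-(A^1,B^1,\Gamma^1)\|_\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Interpolate the coefficients and the data linearly in $\theta\in[0,1]$, and mollify them at scale $\ve\le1$. Consider
\begin{equation}\label{eq:visc}
v_t+Av_x=B+\ve\big(v_{xx}+\Gamma v_x^2\big),
\end{equation}
with the coefficients evaluated at $(t,x,v)$. By classical parabolic theory \cite{LSU}, there is a solution that is smooth in $(t,x,\theta)$ and decays exponentially in $x$, together with its derivatives. The maximum principle gives $|v|\le U+\ve$. Put
\[
q=v_x,\qquad h=\partial_\theta v,\qquad\lambda=A-\ve\Gamma q,
\]
and let $\|\cdot\|$ denote the norm of $L^1(\R)$.

\textbf{Step 1:} The bound $\ve\|q\|_\infty\le K$.

We use the two-point argument of Kru\v zkov \cite{K67}. Let $\omega(r)=\Lambda^{-1}\log(1+\Lambda'r)$, where $\Lambda>\|A\|_\infty+\|B\|_\infty+\|\Gamma\|_\infty$. Then $\omega''=-\Lambda(\omega')^2$. The mollified datum satisfies $\ve\|q(s_0)\|_\infty\le K$. Choose $\Lambda'$ so large that $\omega'\ge1+K$ wherever $\omega\le2U+2$.

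Suppose that $v(t,x)-v(t,y)-\omega(|x-y|/\ve)$ has a positive maximum. It is attained at a point with $t>s_0$, $x\ne y$ and $\omega\le2U+2$. At this point $q(x)=q(y)=\pm\omega'/\ve$, and both $v_{xx}(x)$ and $-v_{xx}(y)$ are at most $\omega''/\ve^2$. Thus
\[
0\le v_t(x)-v_t(y)\le\frac2\ve\Big(\omega''+\|\Gamma\|_\infty(\omega')^2+\|A\|_\infty\omega'+\ve\|B\|_\infty\Big)<0,
\]
which is a contradiction. Hence $\ve|q|\le\omega'(0)$.

\textbf{Step 2:} The linearized equations.

Differentiating \eqref{eq:visc} in $x$ and in $\theta$ gives
\[
q_t+(\lambda q)_x-\ve q_{xx}=S_q,\qquad h_t+(\lambda h)_x-\ve h_{xx}=S_h,
\]
where
\begin{align*}
S_q&=B_x+B_\xi q,\\
S_h&=\ve\Gamma\,(qh_x-q_xh)+(A_x+B_\xi-\ve\Gamma_xq)\,h+B_\theta-A_\theta q+\ve\Gamma_\theta q^2 .
\end{align*}
Subscripts on $A,B,\Gamma$ denote partial derivatives. Since $\frac d{dt}\|q\|\le\|S_q\|\le K(1+\|q\|)$, we have $\|q\|\le K_1$ and $\|S_q\|\le K$. Set $\mathcal W=\ve\|qh_x-q_xh\|$. By Step 1,
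\begin{equation}\label{eq:h}
\frac d{dt}\|h\|\le\|S_h\|\le\delta\,\mathcal W+K\|h\|+KE .
\end{equation}

\textbf{Step 3:} The area functional.

Following \cite{BB}, let
\[
w(x,y)=q(x)h(y)-q(y)h(x),\qquad\mathcal A=\iint_{x<y}|w|\,dx\,dy\le\|q\|\,\|h\| .
\]
The function $w$ vanishes on the diagonal and solves
\begin{multline*}
w_t+(\lambda(x)w)_x+(\lambda(y)w)_y-\ve\Delta w\\
=S_q(x)h(y)-S_q(y)h(x)+q(x)S_h(y)-q(y)S_h(x).
\end{multline*}
Apply Kato's inequality on $\{x<y\}$, test with $\min\{1,(y-x)/\eta\}$, and let $\eta\to0$. The transport terms vanish in the limit. The Laplacian contributes $\ve$ times the integral of $|\partial_nw|=\sqrt2\,|qh_x-q_xh|$ along the diagonal, which equals $2\mathcal W$. Hence
\begin{equation}\label{eq:area}
\frac d{dt}\mathcal A+2\mathcal W\le\|S_q\|\,\|h\|+\|q\|\,\|S_h\| .
\end{equation}

Assume $\delta K_1\le1$, and put $Z=\|h\|+\delta\mathcal A$. Then $\|h\|\le Z\le2\|h\|$. By \eqref{eq:h} and \eqref{eq:area},
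\[
\frac{dZ}{dt}\le2\|S_h\|-2\delta\,\mathcal W+\delta\|S_q\|\,\|h\|\le K(Z+E).
\]
Gronwall's lemma and integration over $\theta$ give the estimate in (ii) for the viscous solutions, uniformly in $\ve$.

\textbf{Step 4:} Vanishing viscosity.

For $\theta=i\in\{0,1\}$, the function $\chi^\ve=\one_{\xi<v}$ satisfies, with the mollified coefficients,
\[
\cL\chi^\ve=\ve\chi^\ve_{xx}+(\partial_\xi+\Gamma)m^\ve,\qquad m^\ve=\ve q^2\delta_{\xi=v}\ge0 .
\]
The mass of $m^\ve$ is bounded, because $\ve\|q\|_\infty\|q\|\le K$. Every weak-$*$ limit point of $\chi^\ve$ is therefore a solution with bound $U$, and so equals $\one_{\xi<v^i}$. Thus the viscous solutions converge to $v^i$ in $L^1_\loc(I\times\R)$. By lower semicontinuity, (i) and (ii) hold for almost every $t$. By continuity in time, they hold for every $t$.
\end{proof}

\begin{thebibliography}{DWZZ20}

\bibitem[BB02]{BB} S.~Bianchini and A.~Bressan, \emph{On a Lyapunov functional relating shortening curves and viscous conservation laws}, Nonlinear Anal. \textbf{51} (2002), 649--662.

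\bibitem[CDFO13]{CDFO} D.~Crisan, J.~Diehl, P.~K. Friz and H.~Oberhauser, \emph{Robust filtering: correlated noise and multidimensional observation}, Ann. Appl. Probab. \textbf{23} (2013), 2139--2160.

\bibitem[DV10]{DV} A.~Debussche and J.~Vovelle, \emph{Scalar conservation laws with stochastic forcing}, J. Funct. Anal. \textbf{259} (2010), 1014--1042.

\bibitem[DGHT19]{DGHT} A.~Deya, M.~Gubinelli, M.~Hofmanov\'a and S.~Tindel, \emph{A priori estimates for rough PDEs with application to rough conservation laws}, J. Funct. Anal. \textbf{276} (2019), 3577--3645.

\bibitem[DL89]{DL} R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem[DWZZ20]{DWZZ} Z.~Dong, J.-L. Wu, R.~Zhang and T.~Zhang, \emph{Large deviation principles for first-order scalar conservation laws with stochastic forcing}, Ann. Appl. Probab. \textbf{30} (2020), 324--367.

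\bibitem[FN08]{FN} J.~Feng and D.~Nualart, \emph{Stochastic scalar conservation laws}, J. Funct. Anal. \textbf{255} (2008), 313--373.

\bibitem[FG16]{FG} P.~K. Friz and B.~Gess, \emph{Stochastic scalar conservation laws driven by rough paths}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 933--963; arXiv:1403.6785.

\bibitem[FV10]{FV} P.~K. Friz and N.~B. Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge University Press, 2010.

\bibitem[GS15]{GS} B.~Gess and P.~E. Souganidis, \emph{Scalar conservation laws with multiple rough fluxes}, Commun. Math. Sci. \textbf{13} (2015), 1569--1597.

\bibitem[Hof16]{H} M.~Hofmanov\'a, \emph{Scalar conservation laws with rough flux and stochastic forcing}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{4} (2016), 635--690.

\bibitem[Kru67]{K67} S.~N. Kru\v zkov, \emph{Nonlinear parabolic equations with two independent variables}, Trudy Moskov. Mat. Ob\v s\v c. \textbf{16} (1967), 329--346.

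\bibitem[Kru70]{K70} S.~N. Kru\v zkov, \emph{First order quasilinear equations in several independent variables}, Mat. Sb. \textbf{81} (1970), 228--255.

\bibitem[LSU68]{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov and N.~N. Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, American Mathematical Society, 1968.

\bibitem[LPW26]{LPW} X.~Lin, S.~Popat and Z.~Wu, \emph{A pathwise solution theory and quenched regularity for kinetic equations driven by rough signals}, arXiv:2612.02125.

\bibitem[LPS13]{LPS13} P.-L. Lions, B.~Perthame and P.~E. Souganidis, \emph{Scalar conservation laws with rough (stochastic) fluxes}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{1} (2013), 664--686.

\bibitem[LPS14]{LPS14} P.-L. Lions, B.~Perthame and P.~E. Souganidis, \emph{Scalar conservation laws with rough (stochastic) fluxes: the spatially dependent case}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{2} (2014), 517--538.

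\bibitem[Per02]{P} B.~Perthame, \emph{Kinetic formulation of conservation laws}, Oxford University Press, 2002.

\bibitem[Sou18]{S} P.~E. Souganidis, \emph{Pathwise solutions for fully nonlinear first- and second-order partial differential equations with multiplicative rough time dependence}, arXiv:1809.01748.

\end{thebibliography}

\end{document}
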